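\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\lo}{u_{\mathrm{lo}}}
\newcommand{\hi}{u_{\mathrm{hi}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the resonant Schr\"odinger system]
{A short proof of global well-posedness and scattering for the mass-critical,
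defocusing resonant nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang and Zhao that the infinite
dimensional cubic resonant Schr\"odinger system on $\R^2$ is globally
well-posed and scatters in $L^2_xh^1$. We apply the interaction Morawetz
identity to the low frequency part of the solution and to its gradient. The two
resulting inequalities control each other's errors, and also the increment of a
modified energy. Strichartz estimates play no part in these a priori bounds, and
no compactness argument is used. The proof works for data in $L^2_xl^2$ and
includes the scalar cubic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the resonant nonlinear Schr\"odinger system
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu_j+\Delta u_j=\sum\limits_{\mathcal R(j)}u_{j_1}\bar u_{j_2}u_{j_3},\\
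u_j(0)=\varphi_j,
\end{cases}
\end{equation}
for a sequence $u=\{u_j\}_{j\in\Z}$ of functions $u_j:\R_t\times\R^2_x\to\C$,
where
\[
\mathcal R(j)=\{(j_1,j_2,j_3)\in\Z^3:\ j_1-j_2+j_3=j,\ \ j_1^2-j_2^2+j_3^2=j^2\}.
\]
A solution with one nonzero component solves the defocusing cubic equation
\begin{equation}\label{scalar}
i\partial_tu+\Delta u=|u|^2u.
\end{equation}
The system describes the large scale profiles of the cubic equation on the
waveguide $\R^2\times\mathbb T$, and the scattering theorem of Cheng, Guo, Yang
and Zhao \cite{CGYZ} for that equation depends on scattering for \eqref{NLS}.
A quintic analogue appears in the work of Hani and Pausader \cite{HP}. The space
of data in this application is $L^2_xh^1$, where
$\|a\|_{h^1}^2=\sum_j(1+j^2)|a_j|^2$.

Scattering in $L^2(\R^2)$ for \eqref{scalar} was proved by Killip, Tao and Visan
\cite{KTV} for radial data and by Dodson \cite{D} in general. Yang and Zhao
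\cite{YZ} carried Dodson's method over to \eqref{NLS}. A profile decomposition
produces an almost periodic solution of minimal mass, which is then excluded
with the help of a long time Strichartz estimate in $U^2_\Delta$ and
$V^2_\Delta$ spaces. Recently Wang \cite{W} found a direct proof for
\eqref{scalar} and for Hamiltonian systems with finitely many components. It
combines a modified energy, the bilinear virial identity of Planchon and Vega
\cite{PV}, and the pseudoconformal transformation. This is the simplest earlier
proof that we know, and the closest to the one below.

Our aim is a simpler proof of the following result. The statement in $L^2_xh^1$
is \cite[Theorem 1.1]{YZ}.

\begin{theorem}\label{main}
For every $\varphi\in L^2_xh^1$, the problem \eqref{NLS} has a unique solution
$u\in C(\R;L^2_xh^1)\cap L^4_{t,x}h^1$. On compact time intervals it depends
continuously on $\varphi$. There exist $u^\pm\in L^2_xh^1$ such that
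\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u^\pm\|_{L^2_xh^1}=0 .
\]
The same statements hold with $l^2$ in place of $h^1$.
\end{theorem}

The proof rests on two a priori estimates. We write $u_{\le N}$ for the smooth
truncation of $u$ to frequencies $|\xi|\lesssim N$. The first estimate concerns
the positive term $D(f,g)^2$ of the interaction Morawetz identity, which is
defined in Section \ref{s:bilinear}. In particular, $D(f,f)$ controls
$\||f|^2\|_{L^2_t\dot H^{1/2}_x}$.

\begin{theorem}[Frequency localized interaction Morawetz estimate]\label{morawetz}
For every $m>0$ there is $\ep_0(m)>0$ with the following property. Let
$0<\ep\le\ep_0$, and let $u$ solve \eqref{NLS} on a compact interval $J$ with
\begin{equation}\label{hyp}
\|u(t)\|_{L^2_xl^2}\le m,\qquad
\|\min(|\nabla|,1)u(t)\|_{L^2_xl^2}\le\ep\qquad(t\in J).
\end{equation}
Then for every dyadic $N\ge1$,
\[
D(u_{\le N},u_{\le N})^2\lesssim_m N\ep,\qquad
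D(\nabla u_{\le N},\nabla u_{\le N})^2\lesssim_m N^5\ep^{13/4}.
\]
\end{theorem}

The second estimate concerns the modified energy
\begin{equation}\label{energy}
\E(u)=\int_{\R^2}\big(|\nabla v|^2+G(v)+|u|^2-|v|^2\big)\,dx,\qquad v=u_{\le1},
\end{equation}
where $|a|=\|a\|_{l^2}$ and $G(a)=|a|^4-\frac12\sum_j|a_j|^4$.

\begin{theorem}[Almost conservation law]\label{almost}
Let $0<\ep\le\ep_0(m)$, and let $u$ solve \eqref{NLS} on $J=[t_0,t_1]$ with
$\|u(t)\|_{L^2_xl^2}\le m$ and $\E(u(t))\le\ep^2$ on $J$. Then
\[
|\E(u(t_1))-\E(u(t_0))|\lesssim_m\ep^{17/8}\log(1/\ep).
\]
\end{theorem}

\begin{remark}
The constants do not depend on $J$. Since $17/8>2$, a small modified energy
stays small, and rescaling makes it small initially. This gives global
existence, and the pseudoconformal transformation turns global existence into
scattering. The weight in $j$ is restored by a linear estimate. Theorem
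\ref{main} does not assert a bound for $\|u\|_{L^4_{t,x}}$ in terms of the mass
alone, and we do not derive one.
\end{remark}

The outline in this remark is also that of \cite{W}, and \eqref{energy} is
essentially the energy used there, a version at regularity zero of the
$I$-method \cite{CKSTT1}. The passage from global existence to scattering is due
to Tao \cite{T}; see also \cite{BC}. The $L^2_t\dot H^{1/2}_x$ bound for the
density comes from \cite{PV} and \cite{CGT}. Morawetz estimates for a smoothed
solution appear in \cite{CR} and \cite{D}, among other places. Bilinear bounds
that are uniform under translation of one factor, proved for the nonlinear flow
by interaction Morawetz identities, are central to the work of Ifrim and Tataru
\cite{IT1,IT2}. Su and Zhao \cite{SZ} combine such bounds with the $I$-method in
three dimensions.

The simplification lies in the a priori estimates. Both \cite{YZ} and \cite{W}
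need Strichartz norms of the high frequencies on long time intervals. In
\cite{W}, an $L^4_{t,x}$ norm and a high--low bilinear norm are carried in the
bootstrap along with the energy, and they are recovered by Duhamel estimates and
a partition of the time interval. Two observations remove this part of the
argument. First, the errors to be estimated are, in the main, commutators with
the potential. A commutator gains one derivative. Sharing it between two
quadratic factors leaves two $L^2_t\dot H^{1/2}_x$ norms, and these are what the
Morawetz identity controls. Second, the identity can be applied to $\nabla v$ as
well as to $v$. All its errors then carry the mass of $\nabla v$, which is
$O(\ep^2)$, and this provides the small factor needed to absorb them. Theorem
\ref{morawetz} is thereby reduced to one linear inequality for one number,
namely \eqref{closing}.

Section \ref{s:local} recalls the local theory and reduces Theorem \ref{main} to
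global existence. Section \ref{s:bilinear} introduces the bilinear norms and
proves the Morawetz identity. The nonlinear terms are estimated in Section
\ref{s:nonlinear}. Theorem \ref{morawetz} is proved in Section \ref{s:morawetz},
and Theorems \ref{almost} and \ref{main} in Section \ref{s:energy}.

\medskip
\noindent{\bf Notation and Preliminaries.}
Functions take values in $l^2=l^2(\Z)$ unless another space is indicated. We
write $\ip ab=\sum_ja_j\bar b_j$, $(f,g)=\int_{\R^2}\ip fg\,dx$,
$\|f\|_p=\||f|\|_{L^p_x}$ and $f^z(x)=f(x+z)$. The symbol $\partial$ stands for
either of $\partial_{x_1},\partial_{x_2}$. The \emph{spectrum} of a function is
the support of its Fourier transform in $x$. Fix a smooth radial $\chi$ with
$0\le\chi\le1$, $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. Let
$P_{\le N}$ have symbol $\chi(\xi/N)$, and put $u_{\le N}=P_{\le N}u$ and
$P=P_{\le1}$.

When $j_2=j_1+j_3-j$, the second condition in $\mathcal R(j)$ reads
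$(j_1-j)(j_3-j)=0$. Hence
\begin{equation}\label{W}
W(a,b)c:=\Big\{\sum_{\mathcal R(j)}a_{j_1}\bar b_{j_2}c_{j_3}\Big\}_j
=\ip cb\,a+\ip ab\,c-\{a_j\bar b_jc_j\}_j .
\end{equation}
This expression is symmetric in $a$ and $c$, and $W(a,a)$ is self-adjoint. The
nonlinearity of \eqref{NLS} is
$F(a)=W(a,a)a=\{(2|a|^2-|a_j|^2)a_j\}_j$, and
\begin{equation}\label{G}
dG(a)[b]=2\Re\ip{F(a)}b,\qquad \ip{F(a)}a=2G(a)\ge|a|^4 .
\end{equation}
We collect all quadratic expressions in
\[
\Gamma(a,b)=\big(\{a_j\bar b_k\}_{j,k},\ \ip ab\big)\in l^2(\Z^2)\oplus\C,
\qquad |a||b|\le|\Gamma(a,b)|\le\sqrt2\,|a||b| .
\]
By \eqref{W},
\begin{equation}\label{Lambda}
\ip{W(a,b)c}d=\Lambda\big(\Gamma(a,b),\Gamma(c,d)\big),
\end{equation}
where $\Lambda((Y,y),(Y',y'))=yy'+\sum_{j\ne k}Y_{jk}Y'_{kj}$ is a bounded
bilinear form.

Besides Bernstein's inequalities, we use three classical inequalities on $\R^2$:
\begin{equation}\label{classical}
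\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2,\qquad
\|f\|_4\lesssim\|f\|_{\dot H^{1/2}},\qquad
\||x|^{-1/2}f\|_2\lesssim\|f\|_{\dot H^{1/2}} .
\end{equation}
The last is Hardy's inequality \cite{H}. All three extend to Hilbert space
valued functions by summing over components.

\section{Local well-posedness and reduction to global existence}\label{s:local}

A \emph{solution} on an interval $I$ is a function in
$C(I;L^2_x)\cap L^4_{\mathrm{loc}}(I;L^4_x)$ that satisfies Duhamel's formula.
In this class it is equivalent to require the equation in the sense of
distributions. The Strichartz estimate \cite{KT} states that if
$i\partial_tf+\Delta f=Q$ on $I\ni t_0$, then
\begin{equation}\label{strichartz}
\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_{t,x}}\lesssim\|f(t_0)\|_2+\|Q\|_{L^{4/3}_{t,x}} .
\end{equation}
By Minkowski's inequality it also holds for functions with values in $H=l^2$ or
$H=h^1$. For both spaces, \eqref{W} gives
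$\|F(a)-F(b)\|_H\lesssim(\|a\|_H+\|b\|_H)^2\|a-b\|_H$. The usual contraction
argument \cite{CW} therefore applies. There is an absolute $\delta>0$ such that
a solution with $u(t_0)=\varphi\in L^2_xH$ exists on $I$ whenever
$\|e^{i(t-t_0)\Delta}\varphi\|_{L^4(I\times\R^2;H)}\le\delta$. Solutions are
unique, and they depend continuously on the data on compact subintervals of the
lifespan. The mass $\|u(t)\|_2^2$ is conserved, as one sees by integrating
$\frac d{dt}\|u_{\le N}\|_2^2=2\Im(F(u),P_{\le N}^2u)$ and letting $N\to\infty$.

\begin{lemma}\label{continuation}
There is $\delta_0>0$ such that a maximal solution with
$\sup_t\|(1-P)u(t)\|_2\le\delta_0$ is global.
\end{lemma}

\begin{proof}
By \eqref{strichartz} and Bernstein's inequality,
\[
\|e^{is\Delta}u(t)\|_{L^4([-\tau,\tau]\times\R^2)}\lesssim\delta_0+\tau^{1/4}\|u(t)\|_2 .
\]
For small $\delta_0$ and $\tau$ the left side is at most $\delta$, and by
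conservation of mass $\tau$ can be chosen independently of $t$.
\end{proof}

\begin{proposition}\label{reduction}
If every maximal solution with data in $L^2_xl^2$ is global, then Theorem
\ref{main} holds.
\end{proposition}

\begin{proof}
Let $u$ be a global solution. For $t\ne0$ put
\[
\tilde u(t,x)=t^{-1}e^{i|x|^2/4t}\,u(-1/t,x/t).
\]
Since $F(\lambda a)=|\lambda|^2\lambda F(a)$ for $\lambda\in\C$, a direct
computation shows that $\tilde u$ is a solution on $[-1,0)$ and on $(0,1]$. By
the hypothesis and uniqueness, each of these extends to a global solution, and
so has finite $L^4_{t,x}$ norm. A change of variables identifies the two norms
with those of $u$ on $[1,\infty)$ and $(-\infty,-1]$. Thus
$u\in L^4(\R\times\R^2)$.

Divide $\R$ into finitely many intervals on which this norm is small. Since
$|F_j(u)|\le2|u|^2|u_j|$, the scalar estimate \eqref{strichartz} gives
$\|u_j\|_{L^4(\R\times\R^2)}\le C\|\varphi_j\|_2$, with $C$ depending on $u$ but
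not on $j$. If $\varphi\in L^2_xH$, Minkowski's inequality now gives
$u\in L^4_{t,x}H$, and hence $F(u)\in L^{4/3}_{t,x}H$. By Duhamel's formula and
\eqref{strichartz}, $u\in C(\R;L^2_xH)$ and $e^{-it\Delta}u(t)$ is Cauchy in
$L^2_xH$ as $t\to\pm\infty$. Uniqueness and continuous dependence come from the
local theory.
\end{proof}

\section{Bilinear norms and the interaction Morawetz identity}\label{s:bilinear}

From now on $J=[t_0,t_1]$, and spacetime norms are taken over $J\times\R^2$. In
this section $f$ and $g$ belong to $C(J;H^k_x)$ for every $k$. They may take
values in $l^2\otimes\C^2$, as gradients do.

\begin{definition}
For $t\in J$, $\omega\in S^1$ and $s,r,r'\in\R$, let
\[
K(r,r')=\partial_s\big[f(t,s\omega+r\omega^\perp)\otimes\bar g(t,s\omega+r'\omega^\perp)\big],
\]
where $a\otimes\bar b=\{a_j\bar b_k\}_{j,k}$ carries the Hilbert--Schmidt norm. Put
\begin{gather*}
d(f,g)^2=\int_J\int_{S^1}\int_{\R^3}|K(r,r')|^2\,dr\,dr'\,ds\,d\omega\,dt,\\
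D(f,g)=\sup_{z\in\R^2}d(f,g^z),\qquad
B(f,g)=\sup_{z\in\R^2}\|\Gamma(f,g^z)\|_{L^2_t\dot H^{1/2}_x}.
\end{gather*}
\end{definition}

Both $D$ and $B$ are symmetric. In each argument they are translation invariant
seminorms. Hence, for a scalar kernel $k=k(x)$,
\begin{equation}\label{conv}
D(k*f,g)\le\|k\|_1D(f,g),\qquad B(k*f,g)\le\|k\|_1B(f,g).
\end{equation}

\begin{lemma}\label{trace}
We have
\begin{align}
B(f,g)&\lesssim D(f,g),\label{half}\\
\|\nabla\Gamma(f,g)\|_{L^2_{t,x}}^2&\lesssim D(f,g)\,D(\nabla f,g).\label{one}
\end{align}
\end{lemma}

\begin{proof}
By the product rule, $K$ is a sum of two tensor products. So $K$, and each of
its entries $K_{jk}$, is the kernel of an operator of rank at most two. The
trace of such an operator is at most $\sqrt2$ times its Hilbert--Schmidt norm.
The traces of the $K_{jk}$ and of $K$ are the components of
$\partial_s\int\Gamma(f,g)(s\omega+r\omega^\perp)\,dr$. Therefore
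\[
\Big|\partial_s\int_\R\Gamma(f,g)(s\omega+r\omega^\perp)\,dr\Big|^2
\le4\iint|K|^2\,dr\,dr' .
\]
The Fourier transform in $s$ of the line integral is
$\widehat{\Gamma(f,g)}(\sigma\omega)$. By Plancherel's theorem and polar
coordinates, the integral of the left side in $(s,\omega)$ is a constant times
$\|\Gamma(f,g)\|_{\dot H^{1/2}}^2$. Integrating in $t$ and replacing $g$ by
$g^z$ proves \eqref{half}.

The matrix $K(r',r')$ also has rank at most two. So at the point
$s\omega+r'\omega^\perp$,
\[
|\omega\cdot\nabla\Gamma(f,g)|^2\le3|K(r',r')|^2
\le6\int_\R|K(r,r')|\,|\partial_rK(r,r')|\,dr .
\]
Here $\partial_rK$ is the kernel associated with $\omega^\perp\cdot\nabla f$ and
$g$. Integrating in $(r',s,\omega,t)$ and using the Cauchy--Schwarz inequality
proves \eqref{one}.
\end{proof}

The next proposition is the identity of Planchon and Vega \cite{PV}, written for
a vector-valued function with a forcing term. Let $n(x)=x/|x|$.

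\begin{proposition}[Interaction Morawetz identity]\label{identity}
Suppose that $i\partial_tf+\Delta f=Q$, with $Q\in L^1(J;H^k_x)$ for every $k$.
Let $\rho=|f|^2$ and $p=\Im\ip{\nabla f}f$. For $z\in\R^2$ define
\[
b=n*(\rho^z+\rho^{-z}),\qquad \beta=\sum_{a=1}^2n_a*(p_a^z+p_a^{-z}),
\]
and the symmetric operator
$\A g=-\frac i2\big(b\cdot\nabla g+\nabla\cdot(bg)\big)-\beta g$. Then
\begin{equation}\label{id}
d(f,f^z)^2+2\int_J\Im(Q,\A f)\,dt=M(t_1)-M(t_0),
\end{equation}
where $|M(t)|\le2\|f(t)\|_2^3\|\nabla f(t)\|_2$. Moreover, for every
$w\in\bigcap_kH^k_x$ with values in $l^2$,
\begin{equation}\label{sign}
\Im(F(w),\A w)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $g=f^z$ and
\[
M(t)=\iint n(x-y)\cdot\big(p_f(x)\rho_g(y)-\rho_f(x)p_g(y)\big)\,dx\,dy .
\]
The bound on $M$ is immediate. The local conservation laws are
\begin{align*}
\partial_t\rho&=-2\nabla\cdot p+2\Im\ip Qf,\\
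\partial_tp_a&=\tfrac12\partial_a\Delta\rho
-2\sum_c\partial_c\Re\ip{\partial_af}{\partial_cf}
+\Re\big(\ip Q{\partial_af}-\ip{\partial_aQ}f\big).
\end{align*}
Since $n$ is odd, the terms containing $Q$ or $Q^z$ contribute to $M'(t)$ the
amount
\begin{equation}\label{force}
\int\Big(b\cdot\Re\big(\ip Q{\nabla f}-\ip{\nabla Q}f\big)-2\beta\Im\ip Qf\Big)dx
=2\Im(Q,\A f).
\end{equation}

For the other terms, write
$n(x)=\frac14\int_{S^1}\sgn(x\cdot\omega)\,\omega\,d\omega$ and fix $\omega$.
Let $\mu_f(s)$, $\pi_f(s)$ and $e_f(s)$ be the integrals of $\rho_f$,
$\omega\cdot p_f$ and $|\omega\cdot\nabla f|^2$ over the line
$x\cdot\omega=s$. With the forcing omitted, the conservation laws become
$\partial_t\mu=-2\partial_s\pi$ and
$\partial_t\pi=\partial_s(\frac12\partial_s^2\mu-2e)$. Integration by parts gives
\begin{multline*}
\frac14\frac d{dt}\iint\sgn(s-s')\big(\pi_f(s)\mu_g(s')-\mu_f(s)\pi_g(s')\big)\,ds\,ds'\\
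=\int\Big(e_f\mu_g+\mu_fe_g+\tfrac12\partial_s\mu_f\,\partial_s\mu_g-2\pi_f\pi_g\Big)ds .
\end{multline*}
The last integrand equals $\iint|K|^2\,dr\,dr'$, because expanding the square
produces $e_f\mu_g+\mu_fe_g$ and the cross term
$2\Re\big[(\frac12\partial_s\mu_f+i\pi_f)(\frac12\partial_s\mu_g+i\pi_g)\big]$.
Integrating in $\omega$ and $t$ proves \eqref{id}.

Finally, \eqref{G} gives $\Im\ip{F(w)}w=0$ and
$\Re(\ip{F(w)}{\nabla w}-\ip{\nabla F(w)}w)=-\nabla G(w)$. As in \eqref{force},
we obtain $2\Im(F(w),\A w)=\int(\nabla\cdot b)\,G(w)\,dx$. This is nonnegative,
since $\nabla\cdot n=|x|^{-1}$ and $G\ge0$.
\end{proof}

We also need to know that $b$ and $\beta$ act boundedly on $\dot H^{1/2}$. The
corresponding fact in three dimensions is familiar from \cite{CKSTT2}. For a
scalar function $\theta$, let $\|\theta\|_*$ be the larger of
$\|\theta\|_\infty$ and the norm of multiplication by $\theta$ on
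$\dot H^{1/2}(\R^2)$.

\begin{lemma}\label{multiplier}
For $h\in L^1(\R^2)$ and $a=1,2$, we have $\|n_a*h\|_*\lesssim\|h\|_1$.
\end{lemma}

\begin{proof}
By Minkowski's inequality and translation invariance, it is enough to show
$\|n_a\|_*<\infty$. We have
$\|g\|_{\dot H^{1/2}}^2=c\iint|g(x)-g(y)|^2|x-y|^{-3}\,dx\,dy$, and homogeneity
gives $\int|n(x)-n(y)|^2|x-y|^{-3}\,dy=C|x|^{-1}$. Hence
\[
\|n_ag\|_{\dot H^{1/2}}^2\lesssim\|g\|_{\dot H^{1/2}}^2+\||x|^{-1/2}g\|_2^2,
\]
and Hardy's inequality finishes the proof.
\end{proof}

\section{Estimates of the nonlinear terms}\label{s:nonlinear}

This section does not use the equation. Let $u\in C(J;L^2_x)\cap L^4_{t,x}$ and
$0<\eta\le\frac12$. We assume that
\begin{equation}\label{X}
X=\sup_{N\ge1\ \mathrm{dyadic}}\Big(N^{-1/2}D(u_{\le N},u_{\le N})
+\eta^{-1}N^{-5/2}D(\nabla u_{\le N},\nabla u_{\le N})\Big)
\end{equation}
is finite, and we estimate the nonlinear terms by $X$.

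For dyadic $N\ge1$, an \emph{$N$-piece} is a function $w=k*u$, where the scalar
kernel $k(x)$ has spectrum in $|\xi|\le N$ and $\|k\|_1\lesssim1$. If $w$ is an
$N$-piece, so are $w^z$ and $N^{-1}\partial w$. Since $w=k*u_{\le N}$,
\eqref{conv} shows that any two $N$-pieces satisfy
\begin{equation}\label{pieces}
D(w,w')\lesssim N^{1/2}X,\qquad D(\partial w,\partial w')\lesssim\eta N^{5/2}X .
\end{equation}
Thus $D(w,\partial w')\lesssim N^{3/2}X$, and \eqref{one} gives
\begin{equation}\label{key}
\|\nabla\Gamma(w,\partial w')\|_{L^2_{t,x}}\lesssim\eta^{1/2}N^2X .
\end{equation}

\begin{lemma}\label{gain}
If $w,w'$ are $256$-pieces, then
\begin{alignat*}{2}
B(w,w')&\lesssim X,&\qquad B(\partial w,\partial w')&\lesssim\eta X,\\
B(w,\partial\partial w')&\lesssim\eta^{1/2}X,&\qquad B(w,\partial w')&\lesssim\eta^{1/4}X .
\end{alignat*}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{half} and \eqref{pieces}. For the third,
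write
\[
\Gamma(w,\partial_a\partial_cw')=\partial_a\Gamma(w,\partial_cw')-\Gamma(\partial_aw,\partial_cw').
\]
The first term on the right has bounded spectrum, so \eqref{key} controls its
$L^2_t\dot H^{1/2}_x$ norm. The second term was just estimated. The same applies
to every translate of $w'$. For the fourth bound, Taylor's formula
\[
\partial_aw'=\frac{(w')^{re_a}-w'}r-\frac1r\int_0^r(r-s)(\partial_a^2w')^{se_a}\,ds
\]
gives $B(w,\partial_aw')\lesssim r^{-1}X+r\eta^{1/2}X$. Take $r=\eta^{-1/4}$.
\end{proof}

We fix the notation
\[
U=u_{\le128},\qquad \lo=u_{\le1/8},\qquad \hi=U-\lo .
\]
These are $256$-pieces. Moreover $\hi=\Delta w$ for a $256$-piece $w$, because
the symbol defining $\hi$ vanishes near the origin. Lemma \ref{gain} therefore
gives
\begin{equation}\label{lohi}
B(\lo,\lo)\lesssim X,\qquad B(\lo,\hi)\lesssim\eta^{1/2}X,\qquad B(\hi,\hi)\lesssim\eta X .
\end{equation}
The next lemma allows us to replace $u$ by $U$ in the nonlinearity.

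\begin{lemma}[High frequencies]\label{high}
Suppose that $\psi$ has spectrum in $|\xi|\le2$ and that
$|\psi|\le\kappa\,k*|u_{\le2}|$, where $k=k(x)\ge0$ and $\|k\|_1\lesssim1$. Then
\[
\Big|\int_J(F(u)-F(U),\psi)\,dt\Big|\lesssim\kappa\,\eta\log(1/\eta)\,X^2 .
\]
\end{lemma}

\begin{proof}
We have $\psi\in L^4_{t,x}$, and $F(u_{\le N})\to F(u)$ in $L^{4/3}_{t,x}$. So we
may write $F(u)-F(U)$ as the sum, over dyadic $N\ge256$, of
\begin{multline*}
F(u_{\le N})-F(u_{\le N/2})\\
=W(w_0,u_{\le N})u_{\le N}+W(u_{\le N/2},w_0)u_{\le N}+W(u_{\le N/2},u_{\le N/2})w_0 .
\end{multline*}
Here $w_0=u_{\le N}-u_{\le N/2}$ has spectrum in $|\xi|\ge N/2$. Split the first
and third arguments of each term by $1=P_{\le N/32}+(1-P_{\le N/32})$. If both
receive $P_{\le N/32}$, then only the middle term survives. Its spectrum lies in
$|\xi|\ge N/2-N/8$, so it is orthogonal to $\psi$. By the symmetry of \eqref{W},
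we are left with a bounded number of terms $W(w_1,w_2)w_3$, in which the $w_i$
are $2N$-pieces and $w_3$ has spectrum in $|\xi|\ge N/32$.

The spectrum of $\Gamma(w_3,\psi)$ lies in $|\xi|\ge N/64$. By \eqref{Lambda} and
Plancherel's theorem,
\[
\Big|\int_J(W(w_1,w_2)w_3,\psi)\,dt\Big|
\lesssim N^{-2}\|\Delta\Gamma(w_1,w_2)\|_{L^2_{t,x}}\|\Gamma(w_3,\psi)\|_{L^2_{t,x}} .
\]
The product rule and \eqref{key} give
$N^{-2}\|\Delta\Gamma(w_1,w_2)\|_{L^2_{t,x}}\lesssim\eta^{1/2}X$. By the
pointwise bound on $\psi$, the last factor is
$\lesssim\kappa\sup_w\|\Gamma(w,w_3)\|_{L^2_{t,x}}$, where $w$ runs over the
translates of $u_{\le2}$.

The spectrum of $\Gamma(w,w_3)$ also lies in $|\xi|\ge N/64$. We estimate it in
two ways. As before,
\[
\|\Gamma(w,w_3)\|_{L^2_{t,x}}\lesssim N^{-2}\|\Delta\Gamma(w,w_3)\|_{L^2_{t,x}}\lesssim\eta^{1/2}X .
\]
Also, both $w$ and $\partial w$ are $2N$-pieces, so \eqref{one} and the first
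bound in \eqref{pieces} give
\[
\|\Gamma(w,w_3)\|_{L^2_{t,x}}\lesssim N^{-1}\|\nabla\Gamma(w,w_3)\|_{L^2_{t,x}}\lesssim N^{-1/2}X .
\]
It remains to note that
$\sum_N\eta^{1/2}\min(\eta^{1/2},N^{-1/2})\lesssim\eta\log(1/\eta)$.
\end{proof}

We now turn to the commutators. We consider operators $\T$ that are sums of a
bounded number of terms
\begin{equation}\label{form}
T_1^*\,\theta\,T_2,\qquad \sup_{t\in J}\|\theta(t)\|_*\lesssim\kappa,
\end{equation}
where $\theta=\theta(t,x)$ is scalar and $T_1,T_2$ are fixed scalar Fourier
multipliers with $C_c^\infty$ symbols. Define
\[
q_\T(w_1,w_2,w_3,w_4)=-i\int_J\big([\T,W(w_1,w_2)]w_3,\,w_4\big)\,dt ,
\]
and $q_\T(w)=q_\T(w,w,w,w)$. If $\T$ is symmetric, the self-adjointness of
$W(w,w)$ gives
\begin{equation}\label{diag}
q_\T(w)=2\int_J\Im(F(w),\T w)\,dt .
\end{equation}

\begin{lemma}[Commutator estimate]\label{commutator}
For a single term $\T=T_1^*\theta T_2$ as in \eqref{form},
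\[
|q_\T(w_1,w_2,w_3,w_4)|\lesssim\kappa\,B(w_1,w_2)\big(B(w_3,T_1w_4)+B(T_2w_3,w_4)\big).
\]
\end{lemma}

\begin{proof}
Abbreviate $W=W(w_1,w_2)$ and $\Gamma=\Gamma(w_1,w_2)$. Since $\theta$ commutes
with $W$,
\[
[\T,W]=T_1^*\theta\,[T_2,W]+[T_1^*,W]\,\theta\,T_2 .
\]
Write $T_2f=\int k(y)f^y\,dy$ with $k$ Schwartz, so that
$[T_2,W]f=\int k(y)(W^y-W)f^y\,dy$. By \eqref{Lambda},
\[
(\theta[T_2,W]w_3,T_1w_4)
=\int k(y)\int\Lambda\big(\Gamma^y-\Gamma,\ \theta\,\Gamma(w_3^y,T_1w_4)\big)\,dx\,dy .
\]
The inequality $|e^{iy\cdot\xi}-1|\le|y||\xi|$ gives
$\|\Gamma^y-\Gamma\|_{\dot H^{-1/2}}\le|y|\,\|\Gamma\|_{\dot H^{1/2}}$. The inner
integral is therefore
\[
\lesssim\kappa\,|y|\,\|\Gamma\|_{\dot H^{1/2}}\|\Gamma(w_3^y,T_1w_4)\|_{\dot H^{1/2}} .
\]
Integrating in $t$ and $y$ gives $\kappa B(w_1,w_2)B(w_3,T_1w_4)$. The second
commutator is treated in the same way, using the kernel of $T_1^*$ and
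$\theta^y\,\Gamma((T_2w_3)^y,w_4)$ as the second argument of $\Lambda$.
\end{proof}

We record two consequences. Suppose that each $w_i$ is $\lo$ or $\hi$, and that
$\hi$ occurs $\nu$ times. By Lemma \ref{commutator}, \eqref{conv} and
\eqref{lohi},
\begin{equation}\label{count}
|q_\T(w_1,w_2,w_3,w_4)|\lesssim\kappa\,\eta^{\nu/2}X^2 .
\end{equation}
The same bound holds with every $w_i$ replaced by $Pw_i$. Next, suppose that
$\T$ is symmetric and that all the symbols in \eqref{form} are supported in
$|\xi|\le2$. Then $\psi=\T u=\T U=\T u_{\le2}$ satisfies the hypotheses of Lemma
\ref{high}, and \eqref{diag} gives
\begin{equation}\label{replace}
2\int_J\Im(F(u),\T u)\,dt=q_\T(U)+O\big(\kappa\,\eta\log(1/\eta)X^2\big).
\end{equation}

\section{Frequency localized interaction Morawetz estimate}\label{s:morawetz}

From here on, constants may depend on $m$. We set
\[
\eta=\ep^{9/8},\qquad v=Pu,
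\]
and define $X$ by \eqref{X}. Theorem \ref{morawetz} is the assertion that
\begin{equation}\label{goal}
X^2\lesssim\ep .
\end{equation}

\begin{proof}[Proof of Theorem \ref{morawetz}]
For dyadic $N\ge1$, the function $u^{(N)}(t,x)=N^{-1}u(t/N^2,x/N)$ is a solution
on $N^2J$. It satisfies \eqref{hyp} and has the same $L^4_{t,x}$ norm as $u$. By
a change of variables, the term of index $N'$ in \eqref{X} for $u^{(N)}$ is the
term of index $NN'$ for $u$. In particular $X(u^{(N)})\le X(u)$. Hence a bound
for the term of index $1$, in terms of $m$, $\ep$, $X$ and
$\|u\|_{L^4_{t,x}}$, holds for every term and so for $X$.

We apply Proposition \ref{identity} to $f=v$ and to $f=\nabla v$. The forcing is
$PF(u)$ or $\nabla PF(u)$, which lies in $L^{4/3}(J;H^k_x)$ by Bernstein's
inequality. We obtain, for each $z$,
\begin{equation}\label{start}
d(f,f^z)^2\le4\sup_J\|f\|_2^3\|\nabla f\|_2-2\int_J\Im(F(u),\T u)\,dt,
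\end{equation}
where $\T=P\A P$ in the first case and
$\T=\sum_a(\partial_aP)^*\A\,\partial_aP$ in the second. Both operators are
symmetric. Since $\|p\|_1\le\|f\|_2\|\nabla f\|_2\le2\|f\|_2^2$, Lemma
\ref{multiplier} shows that they are sums of terms \eqref{form} with
\[
\kappa=\sup_J\|f\|_2^2
\]
and with symbols supported in $|\xi|\le2$. In particular $\T$ is bounded on
$L^4_x$, so the right side of \eqref{start} is $O(1+\|u\|_{L^4_{t,x}}^4)$. By
the first paragraph, $X$ is finite, and Section \ref{s:nonlinear} applies.

\smallskip
\noindent\textbf{Case 1.} $f=v$. Here $\kappa\le m^2$, and \eqref{hyp} gives
$\|\nabla v\|_2\le2\ep$. Use \eqref{replace} and expand $U=\lo+\hi$. By
\eqref{count},
\[
2\int_J\Im(F(u),\T u)\,dt=q_\T(\lo)+O(\eta^{1/2}X^2).
\]
Both $\lo$ and $F(\lo)$ have spectrum in $|\xi|\le3/4$, where $P$ is the
identity. Thus $q_\T(\lo)=2\int_J\Im(F(\lo),\A\lo)\,dt$, which is nonnegative by
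\eqref{sign}. Taking the supremum over $z$ in \eqref{start}, we get
\begin{equation}\label{case1}
D(v,v)^2\lesssim\ep+\eta^{1/2}X^2 .
\end{equation}

\noindent\textbf{Case 2.} $f=\nabla v$. Now $\kappa\le4\ep^2$, and the first term
on the right of \eqref{start} is $O(\ep^4)$. In every term of $\T$, both $T_1$
and $T_2$ contain a derivative. So $T_1U$ and $T_2U$ have the form $\partial w$
with $w$ a $256$-piece. Lemmas \ref{commutator} and \ref{gain} give
$|q_\T(U)|\lesssim\ep^2\cdot X\cdot\eta^{1/4}X$. By \eqref{replace} and
\eqref{start},
\begin{equation}\label{case2}
D(\nabla v,\nabla v)^2\lesssim\ep^4+\ep^2\eta^{1/4}X^2 .
\end{equation}

Add \eqref{case1} to $\eta^{-2}$ times \eqref{case2}. By the first paragraph,
\begin{equation}\label{closing}
X^2\lesssim\ep+\eta^{-2}\ep^4+\big(\eta^{1/2}+\ep^2\eta^{-7/4}\big)X^2
\lesssim\ep+\ep^{1/32}X^2 .
\end{equation}
Since $X$ is finite, the last term can be absorbed when $\ep\le\ep_0(m)$. This
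proves \eqref{goal}.
\end{proof}

\section{Almost conservation law and the completion of Theorem \ref{main}}\label{s:energy}

The quadratic part of $\E$ has symbol $\chi^2|\xi|^2+1-\chi^2$, which lies
between $\min(|\xi|,1)^2$ and $4\min(|\xi|,1)^2$. Together with \eqref{G} and
\eqref{classical}, this gives, for $\|u\|_2\le m$,
\begin{equation}\label{coercive}
\|\min(|\nabla|,1)u\|_2^2+\tfrac12\|v\|_4^4\le\E(u)\lesssim\|\min(|\nabla|,1)u\|_2^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{almost}]
By \eqref{coercive}, the hypothesis \eqref{hyp} holds, and so $X^2\lesssim\ep$.
It suffices to show that the increment of $\E$ is $O(\eta\log(1/\eta)X^2)$.

We have $i\partial_tv=-\Delta v+F(v)+R$, where $R=PF(u)-F(v)$. Put
$S=-\Delta-1$. By \eqref{G} and conservation of the mass of $u$,
\begin{equation}\label{dE}
\frac d{dt}\E(u)=2\Re\big(\partial_tv,\,Sv+F(v)\big)=2\Im(R,Sv)+2\Im(R,F(v)).
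\end{equation}

\noindent\textbf{The quartic term.} The symmetric operators $\T=SP^2$ and
$\T'=SP_{\le2}$ have the form \eqref{form} with $\theta=1$. Also $v=PU$ and
$Sv=\T'v$. By \eqref{replace} and \eqref{diag},
\[
2\int_J\Im(R,Sv)\,dt=q_\T(U)-q_{\T'}(PU)+O\big(\eta\log(1/\eta)X^2\big).
\]
Expand $U=\lo+\hi$ in the form
\[
q_\T(w_1,w_2,w_3,w_4)-q_{\T'}(Pw_1,Pw_2,Pw_3,Pw_4).
\]
This form vanishes if all four arguments have spectrum in $|\xi|\le1$, because
$P=1$ and $\T=\T'$ there. It also vanishes if three of the arguments are $\lo$.
Indeed, $\lo$ has spectrum in $|\xi|\le1/4$, so only the frequencies
$|\xi|\le3/4$ of the remaining argument contribute. Every other term contains
$\hi$ at least twice and is $O(\eta X^2)$ by \eqref{count}.

\smallskip
\noindent\textbf{The sextic term.} Since $\|v\|_\infty\lesssim1$, Lemma
\ref{high} applies to $\psi=PF(v)$ with $\kappa\lesssim1$. Up to an error
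$O(\eta\log(1/\eta)X^2)$, we may therefore replace $R$ by
\[
R'=PF(U)-F(PU)=P\big(F(\lo+\hi)-F(\lo)\big)-\big(F(\lo+P\hi)-F(\lo)\big).
\]
Sobolev's inequality gives
$\|w\|_{L^4_tL^8_x}^2=\||w|^2\|_{L^2_tL^4_x}\lesssim B(w,w)$. So the
$L^4_tL^8_x$ norms of $\lo$ and $v$ are $O(X^{1/2})$, and those of $\hi$ and
$P\hi$ are $O(\eta^{1/2}X^{1/2})$. Hence
$\|R'\|_{L^{4/3}_tL^{8/3}_x}\lesssim\eta^{1/2}X^{3/2}$. By H\"older's inequality
and \eqref{coercive},
\[
\int_J|(R',F(v))|\,dt
\lesssim\|R'\|_{L^{4/3}_tL^{8/3}_x}\|v\|_{L^4_tL^8_x}\|v\|_{L^\infty_tL^4_x}^2
\lesssim\ep\,\eta^{1/2}X^2\le\eta X^2 .
\]

Integrating \eqref{dE}, we find that the increment of $\E$ is
$O(\eta\log(1/\eta)X^2)=O(\ep^{17/8}\log(1/\ep))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduction}, it is enough to prove that the maximal solution
$u$ with data $\varphi\in L^2_xl^2$ is global. Take $m>\|\varphi\|_2$. Choose
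$\ep\le\min(\ep_0(m),\delta_0)$ so small that the bound in Theorem \ref{almost}
is at most $\ep^2/4$. By \eqref{coercive} and dominated convergence,
\[
\E(u^{(N)}(0))\lesssim\|\min(|\nabla|/N,1)\varphi\|_2^2\longrightarrow0
\qquad(N\to\infty).
\]
After rescaling, we may thus assume that $\E(\varphi)\le\ep^2/2$.

The function $t\mapsto\E(u(t))$ is continuous. If it is at most $\ep^2$ on a
compact interval containing $0$, then by Theorem \ref{almost} it is at most
$3\ep^2/4$ there. Hence $\E(u(t))\le\ep^2$ on the whole lifespan. Since
$1-\chi(\xi)\le\min(|\xi|,1)$, \eqref{coercive} gives
$\|(1-P)u(t)\|_2\le\ep\le\delta_0$. By Lemma \ref{continuation}, $u$ is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P. Blue and J. Colliander. \emph{Global well-posedness in Sobolev
space implies global existence for weighted $L^2$ initial data for
$L^2$-critical NLS}. arXiv:math/0508001.

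\bibitem{CW} T. Cazenave and F. B. Weissler. \emph{The Cauchy problem for the
critical nonlinear Schr\"odinger equation in $H^s$}. Nonlinear Anal. {\bf 14}
(1990), 807--836.

\bibitem{CGYZ} X. Cheng, Z. Guo, K. Yang and L. Zhao. \emph{On scattering for
the cubic defocusing nonlinear Schr\"odinger equation on the waveguide
$\R^2\times\mathbb T$}. Rev. Mat. Iberoam. {\bf 36} (2020), 985--1011.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis. \emph{Tensor products
and correlation estimates with applications to nonlinear Schr\"odinger
equations}. Comm. Pure Appl. Math. {\bf 62} (2009), 920--968.

\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao.
\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}. Math. Res. Lett. {\bf 9} (2002), 659--682.

\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao.
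\emph{Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}. Comm. Pure Appl. Math. {\bf 57} (2004),
987--1014.

\bibitem{CR} J. Colliander and T. Roy. \emph{Bootstrapped Morawetz estimates and
resonant decomposition for low regularity global solutions of cubic NLS on
$\R^2$}. arXiv:0811.1803.

\bibitem{D} B. Dodson. \emph{Global well-posedness and scattering for the
defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}. Duke
Math. J. {\bf 165} (2016), 3435--3516.

\bibitem{HP} Z. Hani and B. Pausader. \emph{On scattering for the quintic
defocusing nonlinear Schr\"odinger equation on $\R\times\mathbb T^2$}. Comm. Pure
Appl. Math. {\bf 67} (2014), 1466--1542.

\bibitem{H} I. W. Herbst. \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}. Comm. Math. Phys. {\bf 53} (1977), 285--294.

\bibitem{IT1} M. Ifrim and D. Tataru. \emph{Global solutions for 1D cubic
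defocusing dispersive equations: Part I}. arXiv:2205.12212.

\bibitem{IT2} M. Ifrim and D. Tataru. \emph{Global solutions for cubic
quasilinear Schr\"odinger flows in two and higher dimensions}. arXiv:2404.09970.

\bibitem{KT} M. Keel and T. Tao. \emph{Endpoint Strichartz estimates}. Amer. J.
Math. {\bf 120} (1998), 955--980.

\bibitem{KTV} R. Killip, T. Tao and M. Visan. \emph{The cubic nonlinear
Schr\"odinger equation in two dimensions with radial data}. J. Eur. Math. Soc.
{\bf 11} (2009), 1203--1258.

\bibitem{PV} F. Planchon and L. Vega. \emph{Bilinear virial identities and
applications}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao. \emph{Global well-posedness and scattering for
the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$,
$s>\frac12$}. arXiv:2609.24830.

\bibitem{T} T. Tao. \emph{A pseudoconformal compactification of the nonlinear
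Schr\"odinger equation and applications}. arXiv:math/0606254.

\bibitem{W} J. Wang. \emph{A new proof of global well-posedness for the
mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian
systems}. arXiv:2611.41180.

\bibitem{YZ} K. Yang and L. Zhao. \emph{Global well-posedness and scattering for
mass-critical, defocusing, infinite dimensional vector-valued resonant nonlinear
Schr\"odinger system}. arXiv:1704.08976.

\end{thebibliography}

\end{document}
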